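\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Br}{\textup{Br}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\Gsc}{G^{\textup{sc}}}
\newcommand{\Gu}{G^{\textup{u}}}
\newcommand{\Gt}{\widetilde{G}}

\begin{document}

\title[Arithmetic purity along orbits]{Arithmetic purity of strong approximation by moving along orbits}
\author{Claude}
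\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao, Liang and Xu that a quasi-split semi-simple simply connected group over a number field keeps strong approximation when a closed subset of codimension at least two is removed. The only approximation theorem used is the one for the additive group. We also give a direct proof of their theorem with Brauer--Manin obstruction for smooth varieties with an open orbit, starting from the theorem of Borovoi and Demarche for the orbit itself.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Removing a divisor from a smooth variety over a number field can destroy strong approximation, as $\G_m\subset\G_a$ shows. Wittenberg \cite[Question 2.11]{Wit} asked whether removing a closed subset of codimension at least two is always harmless. Wei \cite{Wei} and Cao and Xu \cite{CX} had proved this for affine spaces. Cao, Liang and Xu named the property \emph{arithmetic purity} and obtained the following result \cite[Theorem 1.1]{CLX}.

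\begin{thm}[Theorem \ref{quasi-split}]\label{main1}
Let $k$ be a number field, $S$ a non-empty finite set of places of $k$, and $G$ a quasi-split semi-simple simply connected $k$-group. If $Z\subset G$ is closed of codimension at least $2$, then $G\setminus Z$ satisfies strong approximation off $S$.
\end{thm}

Their proof extends the projection of the big cell onto a maximal torus to a fibration over a toric variety, using structure results of Cao \cite{Cao}. It then combines purity for affine spaces with the fibration method. Cao and Huang \cite[\S2]{CH} later treated all isotropic $k$-simple simply connected groups. They apply the fibration method to quotients $G\to G/\G_a$ inside an induction on the codimension of $Z$, whose initial case is the strong approximation theorem of Kneser and Platonov.

The proof given here needs no fibration method, no induction, no Lang--Weil estimates and no prior knowledge of strong approximation for $G$. If $\G_a\subset G$, then $\G_a\cdot Z$ is not dense in $G$, so the line $\G_a\cdot x$ through a general point $x$ misses $Z$. Apply the Chinese remainder theorem on these lines. It shows that the closure of the set of general integral points of $G\setminus Z$, taken in a finite product of groups $G(k_v)$, is stable under each $\G_a(k_v)$. Such subgroups generate $G(k_v)$, so the closure is the whole product. Proposition \ref{generation} makes this precise.

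The ingredients have a history. It is classical to derive strong approximation for an isotropic group from its additive subgroups; see for instance \cite{RR}. That a general $\G_a$-orbit avoids $Z$ underlies the Gromov--Winkelmann theorem; see \cite{FKZ}. McKinnon and Zhu \cite{MZ} used curves avoiding $Z$ to produce Zariski dense sets of integral points. The closest earlier statement is \cite[Theorem 2.1]{CH}, which also passes purity from a subgroup to a group. Our simplification is to replace the fibrations by the invariance of one closed set.

The second main result of Cao, Liang and Xu \cite[Theorem 1.3]{CLX} transfers purity from groups to the varieties on which they act. We write $\Gsc$ for the simply connected covering of the semi-simple part of $G$.

\begin{thm}[Theorem \ref{open-orbit}]\label{main2}
Let $k$ and $S$ be as above. Let a connected linear algebraic $k$-group $G$ act on a smooth geometrically integral variety $X$ with $\bar k[X]^\times=\bar k^\times$. Assume that some point of $X(k)$ has open orbit and connected stabilizer, and that $\Gsc$ satisfies arithmetic purity off $S$. If $Z\subset X$ is closed of codimension at least $2$, then $X\setminus Z$ satisfies strong approximation with Brauer--Manin obstruction off $S$.
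\end{thm}

We prove the sharper form \cite[Theorem 7.5]{CLX}, in which only the invariant Brauer group appears. The original proof uses a descent formula for surjections of groups \cite[Theorem 5.1]{CLX} and the descent and fibration theorems with Brauer--Manin conditions of \cite[\S5 and \S6]{Cao}. We use none of these. The Brauer group enters once, to find a rational point in suitable local orbits. That step rests on the theorem of Borovoi and Demarche \cite{BD} for the open orbit and does not involve $Z$. The point is then moved into position by an elementary argument. As in \cite{Cao} and \cite{CLX}, we use an affine space containing a quasi-trivial torus, but only as a source of group elements. The use of norms to make the new places split is borrowed from Harpaz and Wittenberg \cite{HW}.

For recent work on toric varieties with $S=\emptyset$, a case not considered here, see \cite{WXZ}.

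\section{Notation and terminology}

Throughout, $k$ is a number field with algebraic closure $\bar k$ and set of archimedean places $\infty_k$, and $S$ is a non-empty finite set of places. We write $k_v$ for a completion, $\O_v$ for its ring of integers, $\A_k$ for the ad\`eles and $pr^S:\A_k\to\A_k^S$ for the map which forgets the places in $S$. For a finite set $\Sigma$ of places we put $k_\Sigma=\prod_{v\in\Sigma}k_v$.

A variety is a separated scheme of finite type over a field. Calligraphic letters denote integral models away from finitely many places. An open subset of an integral variety is called \emph{big} if its complement is empty or has codimension at least $2$. The Brauer--Manin pairing is written $\langle\ ,\ \rangle$, and $X(\A_k)^B$ is the set of adelic points orthogonal to $B\subset\Br(X)$.

\begin{defn}
A smooth geometrically integral variety $X$ satisfies \emph{strong approximation off $S$} if $X(k)$ is dense in $pr^S(X(\A_k))$. It does so \emph{with Brauer--Manin obstruction} if $X(k)$ is dense in $pr^S(X(\A_k)^{\Br(X)})$. It satisfies \emph{arithmetic purity off $S$} if each of its big open subsets satisfies strong approximation off $S$.
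\end{defn}

The only big open subset of $\G_a$ is $\G_a$. Since $k$ is dense in $\A_k^S$, the group $\G_a$ satisfies arithmetic purity off $S$. We shall also use three standard facts.

\begin{itemize}
\item[(F1)] If $V$ is a dense open subset of a smooth variety $Y$, then $V(k_v)$ is dense in $Y(k_v)$. Smooth morphisms are open on $k_v$-points. See \cite[\S3.1]{PR}.
\item[(F2)] The rational points of a connected linear algebraic $k$-group are Zariski dense \cite[Theorem 2.2]{PR}.
\item[(F3)] Let $Y$ be a big open subset of a product $Y_1\times Y_2$ of geometrically integral varieties. Then the fibres of $Y$ over some dense open subset of $Y_2$ are big in $Y_1$. Indeed, a component of the complement either does not dominate $Y_2$ or has general fibres of dimension at most $\dim Y_1-2$.
\end{itemize}

\section{Arithmetic purity for quasi-split simply connected groups}

In this section we prove Theorem \ref{main1}. All the arithmetic is in the following proposition.

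\begin{prop}\label{generation}
Let $G$ be a connected linear algebraic $k$-group, and let $N_1,\dots,N_r$ be connected closed subgroups which satisfy arithmetic purity off $S$. Suppose that for each $v\notin S$ the groups $N_i(k_v)$ generate a dense subgroup of $G(k_v)$. Then $G$ satisfies arithmetic purity off $S$.
\end{prop}

\begin{proof}
Let $U\subset G$ be big. Then $\{(n,x): nx\in U\}$ is big in $N_i\times G$. By (F3) there is a dense open $V\subset U$ such that
$$N_{i,x}=\{n\in N_i:\ nx\in U\}$$
is big in $N_i$ for all $i$ and all $x\in V(k)$. For a finite set of places $P\supsetneq S\cup\infty_k$, put $\Sigma=P\setminus S$ and
$$A=\{x\in V(k):\ x\in\mathcal U(\O_v)\text{ for all }v\notin P\}.$$
By (F2), $A$ is non-empty once $P$ is large. It suffices to show that, for all such $P$, the closure $\overline A$ of $A$ in $G(k_\Sigma)$ is $G(k_\Sigma)$.

We claim that $nx\in\overline A$ for all $x\in A$ and $n=(n_v)\in N_i(k_\Sigma)$. Since $x\in V$, we may assume by (F1) that $nx\in V(k_\Sigma)$. Setting $n_v=1$ for $v\notin\Sigma$ gives an adelic point of $N_{i,x}$. The continuous map $N_{i,x}(\A_k^S)\to U(\A_k^S)$, $m\mapsto mx$, sends it into the open set
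$$V(k_\Sigma)\times\prod_{v\notin P}\mathcal U(\O_v).$$
By purity for $N_i$, this adelic point is a limit in $N_{i,x}(\A_k^S)$ of points $m\in N_{i,x}(k)$. The points $mx$ eventually lie in the displayed set, hence in $A$, and they tend to $nx$. This proves the claim.

It follows that $\overline A$ is stable under every $N_i(k_\Sigma)$, and therefore under a dense subgroup of $G(k_\Sigma)$. Being closed and non-empty, it equals $G(k_\Sigma)$.
\end{proof}

A first consequence is the result of \cite{Wei} and \cite{CX}.

\begin{cor}\label{affine}
Affine spaces, and hence unipotent $k$-groups, satisfy arithmetic purity off $S$.
\end{cor}

\begin{proof}
Apply Proposition \ref{generation} to the coordinate axes of $\G_a^n$. A unipotent $k$-group is an affine space as a variety.
\end{proof}

The next lemma is a weak form of a classical generation theorem; see \cite{St}. We include the proof, which shows where simple connectedness is used.

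\begin{lem}\label{steinberg}
Let $G$ be a semi-simple simply connected group over $F=k_v$ which has a pair of opposite Borel subgroups $TN^+$ and $TN^-$ over $F$. Then the group $\Lambda$ generated by the unipotent groups $N^+(F)$ and $N^-(F)$ is dense in $G(F)$.
\end{lem}

\begin{proof}
Multiplication $N^-\times T\times N^+\to G$ is an open immersion. By (F1) it is enough to prove that $T(F)\subset\Lambda$.

As $G$ is simply connected, the simple coroots form a basis of the cocharacters of $T$. Hence $T=\prod_OT_O$, where $O$ runs over the Galois orbits of simple roots. Here $T_O$ is a maximal torus of the quasi-split simply connected group generated by the root groups of $\pm O$. The Dynkin diagram of this group is a forest on whose vertices the Galois group acts transitively, so its components are all $A_1$ or all $A_2$. The group is thus a Weil restriction of $SL_2$ or of a quasi-split $SU_3$. After replacing $F$ by a finite extension, we need only treat these two groups, with their diagonal tori and triangular Borel subgroups. For $SU_3$ we use the anti-diagonal hermitian form over a quadratic extension $F'/F$.

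An element of $T(F)$ has the form $t(z)=\mathrm{diag}(z,z^{-1})$ with $z\in F^\times$, respectively $t(z)=\mathrm{diag}(z,\bar z/z,\bar z^{-1})$ with $z\in F'^\times$. By Gaussian elimination, an element of $G(F)$ with upper left entry $z\ne0$ lies in $N^-(F)\,t(z)\,N^+(F)$; note that in $SU_3$ its upper left $2\times2$ minor is $\bar z$. So it suffices to find such an element in $\Lambda$. We take
$$\begin{pmatrix}1&z-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix},
\qquad\text{respectively}\qquad
\begin{pmatrix}1&a&b\\0&1&-\bar a\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&1&0\\d&0&1\end{pmatrix}.$$
In the second case we need $bd=z-1$, $d+\bar d=0$ and $a\bar a+b+\bar b=0$. Choose $d\neq0$ of trace zero and put $b=(z-1)/d$. After scaling $d$ by $F^\times$, the trace of $b$ is $0$ or $-1$, and we take $a=0$ or $a=1$ accordingly.
\end{proof}

\begin{thm}\label{quasi-split}
Every quasi-split semi-simple simply connected $k$-group satisfies arithmetic purity off $S$.
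\end{thm}

\begin{proof}
Let $N^+$ and $N^-$ be the unipotent radicals of two opposite Borel $k$-subgroups. By Corollary \ref{affine} and Lemma \ref{steinberg}, they satisfy the hypotheses of Proposition \ref{generation}.
\end{proof}

\begin{rem}
Let $G$ be semi-simple and simply connected with all $k$-simple factors isotropic, and let $N^\pm$ be the unipotent radicals of opposite minimal parabolic $k$-subgroups. The groups $N^\pm(k_v)$ generate $G(k_v)$, by \cite[Proposition 6.2]{BT} and the solution of the Kneser--Tits problem over local fields \cite[\S7.2]{PR}. So Proposition \ref{generation} also gives the isotropic case proved in \cite{CH}.
\end{rem}

\section{Moving a rational point inside its local orbits}

In this section we prove the part of Theorem \ref{main2} which does not involve Brauer groups. We keep the hypotheses of that theorem. Let $o\in X(k)$ have open orbit $X_0$ and connected stabilizer $H$.

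Choose a Levi subgroup of $G$ and let $T$ be its connected centre. With $\Gu$ the unipotent radical of $G$, put
$$L=\Gu\rtimes\Gsc,\qquad \Gt=L\rtimes T,$$
and let $p:\Gt\to T$ be the projection. The group $\Gt$ acts on $X$ through the central isogeny $\Gt\to G$. The conjugation action of $\Gt$ on itself factors through an action $\gamma\mapsto{}^h\gamma$ of $G$, and $p({}^h\gamma)=p(\gamma)$. By Corollary \ref{affine} and Proposition \ref{generation}, \emph{$L$ satisfies arithmetic purity off $S$}. It remains to deal with the directions of $T$.

\begin{defn}\label{admissible}
A cocharacter $\lambda$ of $T_{\bar k}$ is \emph{admissible} if there are a smooth integral curve $C$ over $\bar k$, a point $c\in C(\bar k)$ with local parameter $t$, and a rational map $\gamma:C\dashrightarrow\Gt_{\bar k}$ such that $p(\gamma)=\lambda(t)$ and $\gamma\cdot o:C\dashrightarrow X_{\bar k}$ is regular at $c$.
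\end{defn}

The hypothesis $\bar k[X]^\times=\bar k^\times$ is used only in the following lemma.

\begin{lem}\label{span}
The admissible cocharacters span a subgroup of finite index in the group of cocharacters of $T_{\bar k}$.
\end{lem}

\begin{proof}
We work over $\bar k$. Let $\chi$ be a character of $T$ orthogonal to all admissible cocharacters. We must show that $\chi$ is trivial.

Let $\gamma:C\dashrightarrow\Gt$ be any rational map such that $\gamma\cdot o$ is regular at $c$. Write $p(\gamma)=u\,\lambda(t)$ with $u\in T(\O_{C,c})$. The map $u^{-1}\gamma$ shows that $\lambda$ is admissible. Hence
\begin{equation}\label{unit}
\chi(p(\gamma))\ \text{ is a unit at }c.
\end{equation}
Apply this to the cocharacters of the stabilizer $\widetilde H\subset\Gt$ of $o$. It shows that $\chi\circ p$ is trivial on a maximal torus of $\widetilde H$, hence on the identity component. After replacing $\chi$ by a positive power, the formula $f(g\cdot o)=\chi(p(g))$ defines an invertible function $f$ on $X_0$.

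Suppose that $f$ or $1/f$ is regular and zero at a closed point $y\in X$. Choose an integral curve through $y$ which meets $X_0$, and an integral curve in $\Gt$ dominating it. The smooth complete model $C$ of the latter has a point $c$ above $y$, and this contradicts \eqref{unit}. So $f$ has trivial divisor on the smooth variety $X$. It is therefore constant, and $\chi$ is trivial.
\end{proof}

Choose admissible cocharacters $\lambda_1,\dots,\lambda_r$ which span a subgroup of finite index, listing each of them twice. Let $E/k$ be a finite Galois extension over which they and their data $(C,c,t,\gamma)$ are defined. The group $\Gal(E/k)$ acts freely on $I=\{1,\dots,r\}\times\Gal(E/k)$. For $i=(j,\sigma)\in I$, put $\lambda_i={}^\sigma\lambda_j$. This cocharacter is admissible, by means of the conjugate data $(C_i,c_i,t_i,\gamma_i)$. Shrinking $C_i$, we assume that $t_i$ and $\gamma_i\cdot o$ are regular on $C_i$ and that $\gamma_i$ is regular off $c_i$. Let $y_i\in X(E)$ be the value of $\gamma_i\cdot o$ at $c_i$.

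Consider the torus $Q=\Res_{E/k}\G_m^r$ inside the affine space $\overline Q=\Res_{E/k}\G_a^r$. Over $E$ these have coordinates $(a_i)_{i\in I}$. Put
$$\psi(a)=\prod_{i\in I}\lambda_i(a_i),\qquad \psi_i(a)=\prod_{i'\neq i}\lambda_{i'}(a_{i'}).$$
Then $\psi:Q\to T$ is a surjective homomorphism defined over $k$. Let $\Delta_i\subset\overline Q_E$ be the locus where $a_i$ vanishes and no other coordinate does. Because of the repetitions in our list, $\psi_i:\Delta_i\to T_E$ is surjective too. Finally, define the open subgroups
$$\Gamma_v=L(k_v)\,\psi(Q(k_v))\subset\Gt(k_v).$$

From here on we also need the usual consequence of the Lang--Weil estimates and Hensel's lemma; compare the proof of \cite[Proposition 3.1]{CTX}.

\begin{itemize}
\item[(F4)] Let $Y_1$ and $Y_2$ be smooth geometrically integral varieties over a number field. Let $Y\subset Y_1\times Y_2$ be open, with (open) image $R\subset Y_2$. Then $\mathcal Y(\O_v)\to\mathcal R(\O_v)$ is surjective for almost all $v$.
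\end{itemize}

\begin{prop}\label{moving}
Let $U\subset X$ be a big open subset with $G\cdot U=X$. For $v\notin S$, let $M_v\subset U(k_v)$ be open, with $M_v=\mathcal U(\O_v)$ for almost all $v$. Suppose that there is $x\in X_0(k)$ such that $\Gamma_v\cdot x$ meets $M_v$ for all $v\notin S$. Then $\prod_{v\notin S}M_v$ contains a point of $U(k)$.
\end{prop}

\begin{proof}
We look for a point $l\,\psi(a)\,x$ with $a\in Q(k)$ and $l\in L(k)$. By hypothesis, the open sets
$$W_v=\{a\in Q(k_v):\ L(k_v)\,\psi(a)\,x\text{ meets }M_v\}\qquad(v\notin S)$$
are non-empty.

Step 1. We construct a big open subset $R\subset\overline Q$.

The variety $\Theta=\{h\in G: h\cdot o=x\}$ is a torsor under $H$, so it is smooth and geometrically integral. Put
\begin{align*}
Y&=\{(l,a)\in L\times Q:\ l\,\psi(a)\,x\in U\},\\
Y_i&=\{(l,h,a)\in L_E\times\Theta_E\times\Delta_i:\ l\,\psi_i(a)\,h\,y_i\in U\}.
\end{align*}
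The map $(l,a)\mapsto l\,\psi(a)\,x$ to $X$ is smooth. Hence $Y$ is big, and so is its image $R_0\subset Q$. The open set $Y_i$ is non-empty, because $l\,\psi_i(a)$ runs through $\Gt$ and every orbit meets $U$. So its image $R_i\subset\Delta_i$ is open and dense. The complement of $R_{0,E}\cup\bigcup_iR_i$ in $\overline Q_E$ is therefore constructible of codimension at least $2$. Removing its closure and all Galois conjugates of that closure, we obtain a big open $k$-subvariety $R\subset\overline Q$ with
\begin{equation}\label{strata}
R\cap Q\subset R_0,\qquad R_E\cap\{a_i=0\}\subset R_i\quad(i\in I).
\end{equation}

Step 2. We show that $\mathcal R(\O_v)\cap Q(k_v)\subset W_v$ for almost all $v$.

We discard finitely many places, so that the varieties, morphisms and inclusions above extend to integral models, each $t_i$ is \'etale along the section $c_i$, $M_v=\mathcal U(\O_v)$, and (F4) applies to $Y\to R_0$ and to each $Y_i\to R_i$. Let $a\in\mathcal R(\O_v)\cap Q(k_v)$. Fix a place $w$ of $E$ over $v$, so that the coordinates $a_i$ are non-zero elements of $\O_w$. If they are all units, then $a$ lies in $\mathcal R_0(\O_v)$ and lifts to $\mathcal Y(\O_v)$, whence $a\in W_v$.

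Otherwise, by \eqref{strata}, exactly one coordinate $a_i$ is a non-unit. The decomposition group of $w$ permutes the coordinates of $a$ and preserves valuations, so it fixes $i$. It acts freely on $I$, and thus $E_w=k_v$. Let $a'$ be obtained from $a$ by replacing $a_i$ with $0$. Then $a'\equiv a\bmod w$, so $a'\in\mathcal R_i(\O_w)$ by \eqref{strata}. Lift it to $(l,h,a')\in\mathcal Y_i(\O_w)$. By Hensel's lemma there is $s\in\mathcal C_i(\O_w)$ with $s\equiv c_i\bmod w$ and $t_i(s)=a_i$. As $a_i\ne0$, we have $s\ne c_i$, and we can form
$$g=l\,\psi_i(a')\cdot{}^h\gamma_i(s)\in\Gt(k_v).$$
Then $p(g)=\psi_i(a)\lambda_i(a_i)=\psi(a)$, so $g\in L(k_v)\psi(a)$. Moreover
$$g\,x=l\,\psi_i(a')\,h\,(\gamma_i\cdot o)(s)$$
lies in $\mathcal X(\O_v)$ and is congruent to $l\,\psi_i(a')\,h\,y_i\in\mathcal U(\O_v)$. Hence $g\,x\in\mathcal U(\O_v)$, and again $a\in W_v$.

Step 3. We choose $a$ and then $l$.

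By (F3) there is a dense open $Q'\subset Q\cap R$ over which the fibres $Y_a\subset L$ are big. For a large finite set $P\supsetneq S\cup\infty_k$, the open set
$$\prod_{v\in P\setminus S}\bigl(W_v\cap Q'(k_v)\bigr)\times\prod_{v\notin P}\mathcal R(\O_v)\subset R(\A_k^S)$$
is non-empty by (F1). By Corollary \ref{affine} it contains a rational point $a$. Then $a\in Q'(k)$, and Step 2 shows that $a\in W_v$ for all $v\notin S$.

Consider the morphism $Y_a\to U$, $l\mapsto l\,\psi(a)\,x$. The inverse image of $\prod_{v\notin S}M_v$ is open in $Y_a(\A_k^S)$. It is non-empty: at each place there is a suitable local point because $a\in W_v$, and at almost all places we may use one fixed point of $Y_a(k)$, which exists by (F2). Purity for $L$ now gives the required $l$.
\end{proof}

\section{Arithmetic purity with Brauer--Manin obstruction for varieties with an open orbit}

In this section we find the point $x$ required by Proposition \ref{moving} and finish the proof of Theorem \ref{main2}. The notation and hypotheses are unchanged. Let $\pi:G\to X_0$ be the map $g\mapsto g\cdot o$, and let $G_\infty^0$ be the identity component of $G(k_{\infty_k})$. Put
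\begin{align*}
\Br_1(X,G)&=\ker\bigl(\pi^*:\Br(X)\to\Br(G_{\bar k})\bigr),\\
B&=\{b\in\Br_1(X_0,G):\ b(o)=0\}.
\end{align*}
By \cite[Propositions 3.4 and 3.9]{Cao}, the first group is the invariant Brauer group $\Br_G(X)$ which appears in \cite[Theorem 7.5]{CLX}. We use the following known results, none of which concerns the removal of a subset of codimension two.

\begin{itemize}
\item[(R1)] The kernel of $\pi^*:\Br(X_0)\to\Br(G)$ is a quotient of the finite group $\Pic(H)$ \cite[Lemme 6.9 and Proposition 6.10]{San}. For $b\in B$, $g\in G(\A_k)$ and $\xi\in X_0(\A_k)$, one has $\langle b,g\xi\rangle=\langle b,go\rangle+\langle b,\xi\rangle$ \cite[Proposition 3.9]{Cao}.
\item[(R2)] For an open subgroup $K\subset G(\A_k)$, the set $K\backslash G(\A_k)/G(k)$ is finite \cite[Theorem 5.1]{Bo}.
\item[(R3)] A class in $\Br(G)$ which vanishes on $G(k_v)$ for almost all $v$ extends to a smooth compactification of $G$ \cite[Th\'eor\`eme 2.1.1]{Ha}. As $G$ is geometrically rational, there are only finitely many such classes modulo $\Br(k)$.
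\item[(R4)] (Harari's formal lemma.) If $B'\subset\Br(X_0)$ is a finite subgroup, then $X_0(\A_k)^{B'}$ is dense in $X(\A_k)^{B'\cap\Br(X)}$. See \cite[Th\'eor\`eme 1.4]{CT} and, for this form, the proof of \cite[Proposition 2.6]{CTX}.
\item[(R5)] (Borovoi--Demarche \cite[Theorem 1.4]{BD}.) Assume that $\Gsc$ satisfies strong approximation off $S\cup\infty_k$, as it does here. Then every $G_\infty^0$-stable open subset of $X_0(\A_k)$ which meets $X_0(\A_k)^B$ also meets $L(k_S)\cdot X_0(k)$.
\end{itemize}

The next lemma is a variant of the results of \cite[\S4]{Cao}, and we claim no novelty for it.

\begin{lem}\label{brauer}
Let $K=G_\infty^0\times K_f$, where $K_f$ is a compact open subgroup of $G(\A_k^{\infty_k})$. If a $K$-stable open subset $M'\subset X(\A_k)$ meets $X(\A_k)^{\Br_1(X,G)}$, then it meets $L(k_S)\cdot X_0(k)$.
\end{lem}

\begin{proof}
By (R1), each $b\in B$ defines a character $\theta_b(g)=\langle b,go\rangle$ of $G(\A_k)$, which is trivial on $G(k)$. Let $B'$ be the group of those $b$ for which $\theta_b$ is also trivial on $K$. By (R2), only finitely many characters of $G(\A_k)$ are trivial on both $K$ and $G(k)$. By (R1) and (R3), the homomorphism $b\mapsto\theta_b$ has finite kernel. Hence $B'$ is finite, and (R4) provides a point $\xi\in M'\cap X_0(\A_k)^{B'}$.

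The continuous homomorphism $K\to\Hom(B,\Q/\Z)$ given by the $\theta_b$ factors through the compact group $K_f$. Its image is thus closed, and by Pontryagin duality it is the annihilator of $B'$. So there is $g\in K$ with $\theta_b(g)=-\langle b,\xi\rangle$ for all $b\in B$. Then $g\xi\in M'\cap X_0(\A_k)^B$, and (R5) applies to $M'\cap X_0(\A_k)$.
\end{proof}

\begin{thm}\label{open-orbit}
Under the hypotheses of Theorem \ref{main2}, the set $U(k)$ is dense in $pr^S\bigl(U(\A_k)^{\Br_1(X,G)}\bigr)$ for every big open subset $U\subset X$.
\end{thm}

\begin{proof}
Replacing $X$ by its big open subset $G\cdot U$ changes neither the invertible functions nor, by cohomological purity, the Brauer group. So we may assume that $G\cdot U=X$. Let $\prod_vM_v$ be a basic open subset of $U(\A_k)$ which contains a point orthogonal to $\Br_1(X,G)$.

The open set $\{(l,a,y)\in L\times Q\times X: l\,\psi(a)\,y\in U\}$ maps onto $X$. By (F4), there is a finite set $P\supset\infty_k$ such that, for $v\notin P$,
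$$M_v=\mathcal U(\O_v)\subset\mathcal X(\O_v)\subset\Gamma_v\cdot M_v$$
and the group $K_v=\mathcal G(\O_v)$ acts on $\mathcal X(\O_v)$. For these $v$ put $M'_v=\mathcal X(\O_v)$. For $v\in P$, the image of $\Gamma_v$ in $G(k_v)$ is an open subgroup. Let $K_v$ be its identity component if $v$ is archimedean, and a compact open subgroup of it otherwise. Put $M'_v=K_v\cdot M_v$.

We have $M_v\subset M'_v\subset\Gamma_v\cdot M_v$ for every $v$. Apply Lemma \ref{brauer} to $\prod_vK_v$ and $\prod_vM'_v$. Since $L(k_v)\subset\Gamma_v$, it gives a point $x\in X_0(k)$ which lies in $\Gamma_v\cdot M_v$ for every $v$. By Proposition \ref{moving}, the set $\prod_{v\notin S}M_v$ contains a point of $U(k)$.
\end{proof}

\begin{rem}
By Theorem \ref{quasi-split}, the hypothesis on $\Gsc$ is automatic when the semi-simple part of $G$ is quasi-split.
\end{rem}

\end{document}
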